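\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1: }}{\hfill$\square$\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Tb}{\overline{T^qX}}
\newcommand{\Gb}{\overline{\cG}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Op}{Op}

\title{Leading parts and the Poincar\'e duality of conical pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small Abstract: Lescure proved in \cite{Les} that the Poincar\'e duality between a conical pseudomanifold and its noncommutative tangent space sends a fully elliptic $b$-operator to its noncommutative symbol. We give a short proof which uses no quantization map and no dual Dirac element. It also shows that all classes come from operators and that the duality map is bijective.}

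\tableofcontents

\section{Introduction}

This paper gives a short proof of J.-M. Lescure's description of the Poincar\'e duality of a conical pseudomanifold $X$. In \cite{DL05}, C. Debord and Lescure attached to $X$ a groupoid which serves as its tangent space. For the version $T^qX$ used in \cite{Les}, the product with a Dirac element $D^q$ maps $K^0(T^qX)$ to $K_0(X)$, and the inverse of this map is the duality isomorphism
\begin{equation}\label{PD}
 \Sigma^q\ :\ K_0(X)\overset{\simeq}{\longrightarrow}K^0(T^qX).
\end{equation}

\smallskip On a closed manifold, the duality takes an elliptic operator to its principal symbol. The main theorem of \cite{Les} extends this to $X$. A fully elliptic $b$-operator $P$ has a symbol $\sigma(P)$, which is a pseudodifferential operator on $T^qX$, and
\begin{equation}\label{formula}
 \Sigma^q[P]=[\sigma(P)].
\end{equation}
Moreover every class, on either side, is of this form.

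\smallskip The original proof has three parts. The bijectivity of (\ref{PD}) is transported, by a $KK$-equivalence, from \cite{DL05}, where a dual Dirac element is built. Symbols are shown to exhaust $K^0(T^qX)$ by means of an explicit Bott cycle and of holomorphic Fredholm families. Lastly, Schwartz kernels are cut into pieces and transformed, in order to get a symbol map, a quantization map, and a family of operators joining $P$ to $\sigma(P)$ over the tangent groupoid.

\smallskip We replace these constructions by two observations. Call {\sl leading part} of an operator the pair made of its principal symbol and its indicial operator. When the tangent groupoid is extended to the boundary, one sees that:

\smallskip
\centerline{The algebra of leading parts does not depend on the deformation parameter.}

\smallskip\noindent A constant leading part then lifts by exactness. Any lift joins $P$ to its symbol, so none has to be written down. Next, the singular point contributes a cyclic subgroup to each side of (\ref{PD}). Since the integer $1$ has no proper divisor:

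\smallskip
\centerline{One operator of index one generates both subgroups.}

\smallskip\noindent This avoids any computation of a generator or of a connecting map, and it reduces the bijectivity to the case of a smooth manifold with boundary.

\smallskip The tools are the two basic exact sequences of the calculus on groupoids, the index of a Wiener--Hopf operator and, for the bijectivity only, the classical duality. They are stated below. From \cite{Les} and \cite{DL05} we take only definitions.

\smallskip Let us indicate the closest earlier work. Evaluating one cycle at both ends of the tangent groupoid is Lescure's idea, and we keep it. Debord, Lescure and Rochon \cite{DLR} extend his theorem to manifolds with fibred corners. They develop a semiclassical calculus and identify the group of stable homotopy classes of fully elliptic operators with the $K$-theory of the tangent space. Bohlen and Lescure \cite{BL}, who lift operators to the adiabatic groupoid, give a shorter proof of this identification, due to G. Skandalis, based on mapping cones and the five lemma. The dual Dirac element is already avoided in \cite{DL09}, by comparing long exact sequences and their connecting maps. The two restriction maps of paragraph \ref{main} are the analogues of those used by Savin \cite{Sav} for the homotopy classification of cone operators; see also \cite{MR}. These papers treat more general spaces than we do. For conical ones, the proof below needs no semiclassical calculus of its own, no group of stable homotopy classes, no mapping cone and no odd $K$-group.

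\subsection{Background and notations}

Let $M$ be a compact manifold with boundary $L\neq\emptyset$. We fix a collar $[0,+\infty[\,\times L$ with coordinates $(h,y)$, put $h=+\infty$ outside it, and choose a metric which is a product on the collar. We set
$$
 X^o=\{h>0\},\quad X_-=\{0<h<1\},\quad X_+=\{h\ge1\},\quad X=M/\{h\le 1\}.
$$
The singular point of $X$ is called $c$. Thus $X\setminus\{c\}$ is the interior of $X_+$, and $C(X)\subset C(M)$. The map $\ind:K_0(X)\to\ZZ$ is the Fredholm index.

\smallskip Groupoids are Hausdorff continuous family groupoids \cite{LMN}: they are smooth along the fibres and continuous across them. We use full $C^*$-algebras and write $K^0(G)=K_0(C^*(G))$. The pair groupoid of $Z$ is $\cC_Z$, and $\cK$ stands for compact operators. Besides the elementary properties of $KK$-theory \cite{Bla}, we use the following results.

\smallskip\noindent{\bf (a) Calculus on groupoids} \cite{MP,LMN}. Let $G$ have a compact space of units $G^{(0)}$, and let $S^*G$ be the cosphere bundle of its algebroid. Let $\Psi(G)$ be the closure, among the multipliers of $C^*(G)$, of the compactly supported classical pseudodifferential operators of order zero. It contains $C(G^{(0)})$. If $Y\subset G^{(0)}$ is closed and saturated, with complement $O$, the principal symbol $\sigma_0$ and the restriction $\rho$ give exact sequences
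\begin{gather}
 0\to C^*(G)\to\Psi(G)\overset{\sigma_0}{\longrightarrow}C(S^*G)\to0,\label{seq-symb}\\
 0\to C^*(G|_O)\to C^*(G)\overset{\rho}{\longrightarrow}C^*(G|_Y)\to0.\label{seq-res}
\end{gather}
The map $\rho$ extends to $\Psi(G)\to\Psi(G|_Y)$ and commutes with $\sigma_0$.

\smallskip\noindent{\bf (b) Wiener--Hopf operators} \cite{Kr}. Let $k\in L^1(\RR)$ be such that $1+\widehat k$ does not vanish. The compression of $u\mapsto u+k*u$ to $L^2$ of a half-line is Fredholm. Up to sign, its index is the winding number of $1+\widehat k$.

\smallskip\noindent{\bf (c) Smooth duality} \cite{Ka,BDT,MePi}. Each class in $K^0(T^*X_+)$ is that of a smooth elliptic symbol $p$ of order zero. Taking a pseudodifferential operator with principal symbol $p$ defines an isomorphism
$$
 \Op\ :\ K^0(T^*X_+)\overset{\simeq}{\longrightarrow}KK\big(C_0(X_+\setminus\partial X_+),\CC\big).
$$

Hermitian bundles $E,F$ over $M$ are viewed as ranges of projections $\pi_E,\pi_F$ in $M_n(C^\infty(M))$. We put $\Psi(G;E,F)=\pi_FM_n(\Psi(G))\pi_E$ and $C^*(G,E)=\pi_EC^*(G)^n$. Exact sequences pass to such corners, so we state them in the scalar case.

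\section{The tangent groupoid and the Dirac element}

\subsection{The tangent groupoid up to the boundary}

The tangent space and the tangent groupoid of $X$ are
$$
 T^qX=\big(T]0,1[\,\times\cC_L\big)\cup TX_+,\qquad
 \cG^q=T^qX\times\{0\}\ \cup\ \cC_{X^o}\times\,]0,1]_t .
$$
Their charts involve two functions. The first is an increasing diffeomorphism $l:\,]0,+\infty[\,\to\RR$, equal to $\log$ on $]0,1/2]$ and to the identity near $[1,+\infty[$. The second is a smooth decreasing function $\tau$, equal to $1$ on $[0,1/2]$, whose zero set is $[1,+\infty[$. Put
$$
 h'=l^{-1}(l(h)+t\lambda),\qquad \kappa(h,t)=t+(1-t)\tau(h).
$$
Over $X_-$, the groupoid $\cG^q$ is the product of $\cC_L$ with the tangent groupoid of $]0,1[$, the latter having coordinates $(h,\lambda,t)$, range $h$ and source $h'$. Over the interior of $X_+$, it is Connes' tangent groupoid. The two pieces are glued by the chart which sends $(h,y,\lambda,v,t)$, with $v\in T_yL$ and $t>0$, to
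\begin{equation}\label{chart}
 \big((h,y),\ (h',\exp_y(\kappa(h,t)v)),\ t\big).
\end{equation}
At $t=0$ its value is $(h,\lambda,y,\exp_y(\tau(h)v))$ if $h<1$, and the vector $(\lambda,v)$ if $h\ge1$.

\begin{rem}\rm
Near $h=1$, $t=0$, the operations read in this chart are those of the tangent groupoids of $\RR$ and $L$, up to a rescaling of $v$ by the following factor or its inverse:
$$
 \frac{\kappa(h+t\lambda,t)}{\kappa(h,t)}=1+\frac{t(1-t)}{\kappa(h,t)}\int_0^\lambda\tau'(h+t\mu)\,d\mu .
$$
We have $t\le\kappa$, and all derivatives of $\tau$ vanish on $[1,+\infty[$. So this factor and its $\lambda$-derivatives extend continuously to $t=0$, where the factor equals $1$. Hence $\cG^q$ is a continuous family groupoid, which is all we need. In \cite{Les}, $\kappa$ is $t+\tau(h)$ in this region. The ratio of the two choices extends to a positive continuous function of $(h,t)$, so they define the same groupoid.
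\end{rem}

For $h,h'<1/2$ we have $h'=e^{t\lambda}h$, and this formula makes sense at $h=0$. Allowing $h=0$ in the coordinates $(h,\lambda,t)$ enlarges $\cG^q$ to a groupoid $\Gb$ with compact space of units $M\times[0,1]$. It has three closed saturated faces:
\begin{equation}\label{faces}
 \Gb|_{t=0}=\Tb,\qquad \Gb|_{t=1}=G_b,\qquad \Gb|_{h=0}=B\times[0,1].
\end{equation}
Here $B=\RR\times\cC_L$, the groupoid $\Tb=T^qX\cup B$ is the one carrying the symbols of \cite{Les}, and $G_b=\cC_{X^o}\cup B$ is the groupoid of the $b$-calculus \cite{Mel,Mo}.

\smallskip Reading $(\lambda,v)$ as the $b$-vector $\lambda\,l'(h)^{-1}\partial_h+v$, the charts identify the algebroid of $\Gb$ with ${}^bTM\times[0,1]$. At $h=0$ we have $\kappa=1$, so that the groupoid $B$ {\sl and} the identification of its algebroid with ${}^bTM|_L$ are the same for all $t$. A density on ${}^bTM$ fixes the Haar systems and the space $L^2_b(M)$.

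\subsection{The Dirac element}

By (\ref{seq-res}) and the Fourier transform, there is an exact sequence
\begin{equation}\label{seq-T}
 0\to C_0(\RR^2)\ot\cK(L^2(L))\to C^*(T^qX)\to C_0(T^*X_+)\to0 .
\end{equation}
In particular $C^*(T^qX)$ is nuclear. Let $e_0,e_1$ be the restrictions of $C^*(\cG^q)$ to $t=0$ and $t=1$. The kernel of $e_0$ is contractible, so $[e_0]$ is invertible in $KK$-theory. Let $\nu$ be the Morita equivalence between $C^*(\cC_{X^o})=\cK(L^2_b(M))$ and $\CC$. Functions in $C(X)$ are constant on the orbits of $T^qX$, so multiplication is a homomorphism $\Phi:C^*(T^qX)\ot C(X)\to C^*(T^qX)$. The Dirac element is
$$
 D^q=[\Phi]\ot\partial^q,\qquad\text{where }\ \partial^q=[e_0]^{-1}\ot[e_1]\ot\nu .
$$
We are concerned with the map
$$
 d\ :\ K^0(T^qX)\longrightarrow K_0(X),\qquad d(x)=(x\ot1_{C(X)})\ot D^q ,
$$
of which $\Sigma^q$ is the inverse.

\begin{rem}\rm
Lescure introduces $D^q$ as the transport of the element $D^c$ of \cite{DL05}, and then shows that it is given by the formula above. Here is the verification. The element $D^c$ is defined by the same formula from another groupoid $\cG^c$. A deformation $\cH$, with parameter $u\in[0,1]$, joins $\cG^q$ to $\cG^c$ and is constant at $t=1$. Applied to $\cH$, the formula gives $\mathbf D\in KK(C^*(\cH|_{t=0})\ot C(X),C([0,1]))$. The restrictions $\epsilon_u$ commute with $\Phi$, $e_0$ and $e_1$. Therefore
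$$
 [\epsilon_0\ot1]\ot D^q=\mathbf D\ot[\epsilon_0]=\mathbf D\ot[\epsilon_1]=[\epsilon_1\ot1]\ot D^c,
$$
which says that $D^q$ is the transport of $D^c$ by $[\epsilon_0]^{-1}\ot[\epsilon_1]$.
\end{rem}

\section{Leading parts of operators and of symbols}

\subsection{The algebra of leading parts}

From now on, $\rho$ is the restriction to $h=0$. The {\sl leading part} of an operator $A$ on $\Tb$, $G_b$ or $\Gb$ is the pair $(\sigma_0(A),\rho(A))$. We put
$$
 \fL=\big\{(p,N)\in C({}^bS^*M)\oplus\Psi(B)\ \big|\ \sigma_0(N)=p|_{h=0}\big\}.
$$
For $G_b$, this is the familiar algebra of joint symbols \cite{MN,LMN,Sav}. The point is that it serves for every $t$.

\begin{prop}\label{lead}
Taking leading parts gives exact sequences
\begin{gather*}
 0\to C^*(T^qX)\to\Psi(\Tb)\to\fL\to0,\\
 0\to\cK(L^2_b(M))\to\Psi(G_b)\to\fL\to0,\\
 0\to C^*(\cG^q)\to\Psi(\Gb)\to C([0,1],\fL)\to0 .
\end{gather*}
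Restriction to $t=0$ maps the third one to the first, and restriction to $t=1$ maps it to the second.
\end{prop}
\begin{pf}
Let $G$ be any of the three groupoids and $Y=\{h=0\}$. By (\ref{seq-symb}) and (\ref{seq-res}), the kernel of $(\sigma_0,\rho)$ is $C^*(G|_{h>0})$. Let $p\in C(S^*G)$ and $N\in\Psi(G|_Y)$ satisfy $\sigma_0(N)=p|_Y$. Choose $A$ with $\sigma_0(A)=p$. Then $N-\rho(A)$ has zero principal symbol, so it equals $\rho(k)$ for some $k\in C^*(G)$. The leading part of $A+k$ is $(p,N)$. Hence the image consists of all compatible pairs.

For $\Tb$ and $G_b$, these pairs form $\fL$. For $\Gb$ they form $C([0,1],\fL)$, by (\ref{faces}) and the equality $\Psi(B\times[0,1])=C([0,1],\Psi(B))$. In this equality, the right side is a subalgebra of the left side which contains $C^*(B\times[0,1])$ and has all principal symbols, so (\ref{seq-symb}) applies. The last assertion holds because restrictions commute with each other and with $\sigma_0$.
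\end{pf}

The Fourier transform in $\lambda$ identifies $C^*(B)$ with $C_0(\RR,\cK(L^2(L)))$. It embeds $\Psi(B)$ isometrically into the bounded norm continuous families $N(\xi)$ of operators on $L^2(L)$. Continuity holds because, for $N$ compactly supported, the $\xi$-derivative is the transform of the order zero operator $-i\lambda N$. For a $b$-operator $P$, the transform of $\rho(P)$ is the indicial family.

\subsection{Noncommutative symbols and full ellipticity}

\begin{defn}
An element of $\Psi(G_b;E,F)$ or of $\Psi(\Tb;E,F)$ is fully elliptic if its leading part is invertible. A noncommutative symbol of $P\in\Psi(G_b;E,F)$ is any element $\sigma(P)\in\Psi(\Tb;E,F)$ with the same leading part as $P$.
\end{defn}

Let $P$ be fully elliptic, with leading part $\alpha$, and let $a=\sigma(P)$. Choose $Q$ on $G_b$ and $b$ on $\Tb$ with leading part $\alpha^{-1}$. The leading part $(f,f(c))$ of a function $f\in C(X)$ is central. So Proposition \ref{lead} provides classes
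\begin{align*}
 [P]&=\Big[L^2_b(M,E\oplus F),\begin{pmatrix}0&Q\\P&0\end{pmatrix}\Big]\in K_0(X),\\
 [a]&=\Big[C^*(T^qX,E\oplus F),\begin{pmatrix}0&b\\a&0\end{pmatrix}\Big]\in K^0(T^qX),
\end{align*}
and they depend only on $\alpha$. As usual, these cycles are made self-adjoint by deforming $\alpha$ to its unitary part $\alpha(\alpha^*\alpha)^{-1/2}$. This takes place in $\fL$, hence for $P$ and $a$ at the same time.

\smallskip Let us check that these notions contain those of \cite{Les}. There, $P$ belongs to the small $b$-calculus, and symbols of order zero form the algebra $S^0(X)$ generated by the compactly supported operators and the Schwartz kernels on $\Tb$. Rapidly decreasing smooth kernels are $L^1$-limits of compactly supported ones. Hence $P\in\Psi(G_b)$ and $S^0(X)\subset\Psi(\Tb)$. For such a $P$, full ellipticity has its usual meaning, because the indicial family of an elliptic operator has uniformly bounded inverses for large $|\xi|$ (see the proof of Lemma \ref{perturb}). We fix a smooth cut-off function $\chi(h)$, equal to $1$ near $0$ and supported in $[0,1/2[$.

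\smallskip\noindent{\sl The symbol map.} If $a_0$ is a compactly supported operator on $\Tb$ with the principal symbol of $P$, then $a_0+\chi(\rho(P)-\rho(a_0))$ is a noncommutative symbol of $P$ lying in $S^0(X)$. The operator defined in \cite[\S4.1]{Les} is another one. Indeed, $P$ is cut there into three pieces. The piece near the boundary is replaced by its Mellin symbol. The interior piece is replaced by the operator which has the same total symbol in the exponential chart at $t=0$. The last piece, which is smoothing and has no indicial operator, is dropped. None of these steps changes $\sigma_0$ or $\rho$.

\smallskip\noindent{\sl Ellipticity.} In \cite{Les}, $a\in S^0(X)$ is called elliptic if it has an inverse in $S^0(X)$ modulo symbols of order $-1$ vanishing at $h=0$. Its leading part is then invertible. Conversely, assume that the leading part is invertible. Take a compactly supported parametrix $b_0$ of $a$ modulo Schwartz kernels, and put $N=\rho(a)$, $N_0=\rho(b_0)$. The kernels $R=1-N_0N$ and $R'=1-NN_0$ are Schwartz. So is
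$$
 N^{-1}-N_0=RN_0+RN^{-1}R',
$$
since all derivatives of $N(\xi)^{-1}$ are bounded. Then $b_0+\chi(N^{-1}-N_0)$ is an inverse of the required kind.

\section{The Poincar\'e dual of a fully elliptic operator}

\subsection{The product of a symbol with the Dirac element}

\begin{prop}\label{key}
If $P\in\Psi(G_b;E,F)$ is fully elliptic, then $d[\sigma(P)]=[P]$.
\end{prop}
\begin{pf}
Let $\alpha$ be the common leading part of $P$ and $a=\sigma(P)$, which we may assume unitary. By Proposition \ref{lead}, the constant function $t\mapsto\alpha$ is the leading part of some $A\in\Psi(\Gb;E,F)$. The operators $A^*A-1$, $AA^*-1$ and $fA-Af$, for $f\in C(X)$, have zero leading part. They are therefore compact on the Hilbert modules over $C^*(\cG^q)$, and we get a class
$$
 z=\Big[C^*(\cG^q,E\oplus F),\begin{pmatrix}0&A^*\\A&0\end{pmatrix}\Big]\in KK(C(X),C^*(\cG^q)).
$$
The leading part of $A|_{t=1}-P$ is zero, so this difference is compact and
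$$
 z\ot[e_1]\ot\nu=[P].
$$
In the same way $A|_{t=0}-a$ is compact. So $z\ot[e_0]$ is given by the cycle of $[a]$ on $\mathcal E=C^*(T^qX,E\oplus F)$, with $C(X)$ acting by multiplication. The map $(\zeta\ot f)\ot k\mapsto f\zeta k$ identifies $(\mathcal E\ot C(X))\ot_\Phi C^*(T^qX)$ with $\mathcal E$, whence
$$
 z\ot[e_0]=([a]\ot1_{C(X)})\ot[\Phi].
$$
Multiplying on the right by $\partial^q=[e_0]^{-1}\ot[e_1]\ot\nu$ gives $[P]=d[a]$.
\end{pf}

\subsection{The duality is the symbol map}\label{main}

\begin{thm}\label{thm}
The map $d:K^0(T^qX)\to K_0(X)$ is an isomorphism. Its inverse $\Sigma^q$ satisfies
$$
 \Sigma^q[P]=[\sigma(P)]
$$
for every fully elliptic $b$-operator $P$ of order zero, acting between any two bundles over $M$. Every class in $K_0(X)$ is that of such an operator in the small calculus, and every class in $K^0(T^qX)$ is that of an elliptic noncommutative symbol in $S^0(X)$.
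\end{thm}

\begin{rem}\rm
This contains Theorems 1 and 2 of \cite{Les}. If the bijectivity of $d$ is taken as known, as it is for Theorem 2 there, then Proposition \ref{key} alone proves (\ref{formula}). The bivariant duality of \cite{DL05} is neither used nor reproved here.
\end{rem}

\begin{pf}[Proof of the theorem]
Consider the restriction maps
$$
 r:K^0(T^qX)\to K^0(T^*X_+),\qquad j:K_0(X)\to KK(C_0(X\setminus\{c\}),\CC).
$$
The kernel of $r$ is cyclic, by (\ref{seq-T}) and Bott periodicity. The kernel of $j$ is cyclic too, being the image of $K_0(\{c\})=\ZZ$. Let $P$ be fully elliptic, and let $p$ be its principal symbol over $X_+$. On $TX_+$, the Fourier transform of $\sigma(P)$ is a function asymptotic to $p$. On the interior of $X_+$, the operator $P$ is pseudodifferential with principal symbol $p$. Thus
\begin{equation}\label{restr}
 r[\sigma(P)]=[p],\qquad j[P]=\Op[p].
\end{equation}

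{\sl The singular point.} Lemma \ref{one} below gives a fully elliptic $W$ with principal symbol $1$ and index $1$. By (\ref{restr}), $[\sigma(W)]\in\ker r$ and $[W]\in\ker j$. By Proposition \ref{key}, the homomorphisms $\ind\circ\,d$ and $\ind$ take the value $1$ on these two classes. Now, if a homomorphism from a cyclic group to $\ZZ$ takes the value $1$ at $w$, then the group is infinite and generated by $w$. Hence
$$
 \ker r=\ZZ\,[\sigma(W)],\qquad \ker j=\ZZ\,[W],
$$
and $d$ maps the first group bijectively onto the second. Comparing indices also gives $[\sigma(W^*)]=-[\sigma(W)]$.

\smallskip{\sl All classes are symbols.} A class in $K^0(T^*X_+)$ is given by a smooth elliptic symbol. This symbol and its bundles extend along the collar to $M$. By (\ref{seq-symb}) in its smooth form and Lemma \ref{perturb} below, the extension is the principal symbol of a fully elliptic operator in the small calculus. So $r$ is onto, and any $x\in K^0(T^qX)$ can be written
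$$
 x=[\sigma(P)]+m[\sigma(W)],\qquad m\in\ZZ .
$$
Adding to $P$ the direct sum of $|m|$ copies of $W$ or of $W^*$, we obtain $x=[\sigma(P')]$, with $P'$ fully elliptic and in the small calculus.

\smallskip{\sl Bijectivity.} The previous step, Proposition \ref{key} and (\ref{restr}) give $j\circ d=\Op\circ\,r$. Recall that $\Op$ is bijective. If $d(x)=0$, then $x\in\ker r$, so $x=0$. If $x'\in K_0(X)$, choose $x$ with $\Op(r(x))=j(x')$. Then $x'-d(x)$ belongs to $\ker j=d(\ker r)$, so $x'$ is in the range of $d$.

\smallskip Thus $d$ is an isomorphism. The formula for its inverse is Proposition \ref{key}, and the assertions on representatives follow from the second step.
\end{pf}

The two lemmas just used are known facts of the $b$-calculus (see \cite{MN} and the introduction of \cite{CRL}). Their proofs are short, and we include them.

\begin{lem}\label{one}
The small calculus contains a scalar fully elliptic operator with principal symbol $1$ and index $1$.
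\end{lem}
\begin{pf}[Proof of the lemma]
The function $(\xi-i)/(\xi+i)-1$ is the Fourier transform of an integrable function. Approximating the latter, we find $k\in C_c^\infty(\RR)$ such that $1+\widehat k$ has no zero and has winding number $\pm1$. Let $C_k$ be the convolution by $k$ in the variable $\log h$, and let $\Pi$ be the orthogonal projection of $L^2(L)$ onto the constants. Set
$$
 W=1+\chi\,(C_k\ot\Pi)\,\chi .
$$
Then $W-1\in C_c^\infty(G_b)$, and the indicial family $1+\widehat k(\pm\xi)\Pi$ is invertible. Replacing $\chi$ by the characteristic function of $\{h<1/2\}$ changes $W$ by a Hilbert--Schmidt operator. The result is the direct sum of a Wiener--Hopf operator of index $\pm1$ and of an identity operator. So $W$ or $W^*$ has index $1$.
\end{pf}

\begin{lem}\label{perturb}
Let $P\in\Psi(G_b;E,F)$ have an invertible principal symbol. Then $P+k$ is fully elliptic for some smooth compactly supported kernel $k$ on $G_b$.
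\end{lem}
\begin{pf}[Proof of the lemma]
By (\ref{seq-symb}), $N=\rho(P)$ is invertible modulo $C_0(\RR,\cK)$. Hence every $N(\xi)$ is Fredholm. Moreover there is $\xi_0>0$ such that $N(\xi)$ is invertible for $|\xi|\ge\xi_0$, with uniformly bounded inverses.

A path of invertible elements of the Calkin algebra starting at $1$ lifts to a path of invertible operators starting at $1$. Apply this to $N(-\xi_0)^{-1}N(\xi)$. We get a continuous path of invertible operators $N'(\xi)$, $|\xi|\le\xi_0$, with $N'(\xi)-N(\xi)$ compact and $N'(-\xi_0)=N(-\xi_0)$. The invertible elements of $1+\cK$ form a path connected group. Multiplying $N'$ on the right by a path in this group from $1$ to $N'(\xi_0)^{-1}N(\xi_0)$, we obtain in addition $N'(\xi_0)=N(\xi_0)$.

Extend $N'$ by $N$ to the whole line. Then $N'$ has a bounded inverse and $N'-N\in C_0(\RR,\cK)$. By (\ref{seq-res}), $N'-N$ is a norm limit of elements $\rho(k)$ with $k$ smooth and compactly supported. Since invertibility is an open condition, $N+\rho(k)$ is invertible for one of them.
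\end{pf}

\subsection{The index}

The groupoid formula for the index in \cite[\S4.3]{Les} can be read on the same cycle.

\begin{prop}
If $P\in\Psi(G_b;E,F)$ is fully elliptic, then $\ind P=[\sigma(P)]\ot\partial^q$.
\end{prop}
\begin{pf}
Forget the action of $C(X)$ on the class $z$ of Proposition \ref{key}. The resulting class $z_0\in K^0(\cG^q)$ satisfies $z_0\ot[e_0]=[\sigma(P)]$ and $z_0\ot[e_1]\ot\nu=\ind P$.
\end{pf}

\end{document}
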